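\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm, a4paper]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\im}{Im}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[Large global solutions for mass-subcritical NLS]
{Large global solutions for mass-subcritical nonlinear Schr\"odinger
equations: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}\noindent
This paper concerns the equation
$$
i\partial_t u+\Delta u=\mu|u|^pu,\quad (t,x)\in\R^{d+1},
$$
where $\mu=\pm1$, $d\ge4$ and $p<\frac4d$. Beceanu, Deng, Soffer and Wu showed
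that, for $p$ near $\frac4d$, compactly supported radial data in the critical
space $\dot H^{s_c}(\R^d)$ give global solutions. We give a short proof of
their theorem which needs no gain of regularity: the nonlinearity is split by
amplitude, and the splitting is stopped at a time chosen by Fubini's theorem.
The proof covers the range $-\frac{d-1}{2d+1}\le s_c<0$ and shows that the
critical norm grows sublinearly.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $\mu=\pm1$ and $p>0$. Our subject is the nonlinear Schr\"odinger equation
\begin{equation}\label{NLS}
\left\{\begin{aligned}
&i\partial_tu+\Delta u=F(u):=\mu|u|^pu,\\
&u(0,x)=u_0(x),
\end{aligned}\right.
\end{equation}
for $u:\R\times\R^d\to\C$. It is defocusing if $\mu=1$ and focusing if
$\mu=-1$. The rescaling $u\mapsto\lambda^{2/p}u(\lambda^2t,\lambda x)$ takes
solutions to solutions and preserves the $\dot H^{s_c}$ norm of the data, where
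$$
s_c=\frac d2-\frac2p .
$$
We work in the mass-subcritical case $p<\frac4d$, in which $s_c<0$.

For data in $L^2$, conservation of the mass $\int|u|^2\,dx$ makes every solution
global, as was shown by Tsutsumi \cite{Ts}. Below $L^2$, well-posedness fails
for general data; see Kenig, Ponce and Vega \cite{KPV} and Christ, Colliander
and Tao \cite{CCT}. Radial symmetry restores it. Hidano \cite{Hi} and Guo and
Wang \cite{GW} developed the local and small data theory in radial
$\dot H^{s_c}$, and the results of \cite{GW} cover
$-\frac{d-1}{2d+1}\le s_c<0$.

For large data the mass may be infinite, so no conservation law applies
directly. Killip, Masaki, Murphy and Visan \cite{KMMV} proved, for a range of
$p$, that a radial defocusing solution is global and scatters provided that it
stays bounded in $\dot H^{s_c}$. Beceanu, Deng, Soffer and Wu \cite{BDSW}
obtained global existence with no such proviso, for either sign, when the data
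are radial and compactly supported. Later unconditional results in other
critical spaces include those of Dodson \cite{Do} for the cubic equation and of
Shen and Wu \cite{SW} for the quadratic equation, both defocusing and in three
dimensions.

The purpose of this paper is to give a short proof of the main theorem of
\cite{BDSW}, in the following slightly stronger form.

\begin{thm}\label{thm:main}
Let $d\ge4$, $\mu=\pm1$, and
$$
p_0(d):=\frac{4(2d+1)}{(d+2)(2d-1)}\le p<\frac4d,
\qquad\text{that is,}\qquad -\frac{d-1}{2d+1}\le s_c<0 .
$$
If $u_0\in\dot H^{s_c}(\R^d)$ is radial and supported in $\{|x|\le1\}$, then the
solution of \eqref{NLS} is global,
$$
u\in C\big(\R;\dot H^{s_c}(\R^d)\big)\cap
L^\infty\big(\R;\dot H^{s_c}(\R^d)+L^2(\R^d)\big),
$$
and for all $t\in\R$,
\begin{equation}\label{growth}
\|u(t)\|_{\dot H^{s_c}(\R^d)}\lesssim_{u_0}
(1+|t|)^{\frac{2(p+1)}{(d+2)p}}\le 1+|t| .
\end{equation}
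\end{thm}

\begin{remark}
Some comments on the statement are in order.

(1) In \cite{BDSW} the number $p_0(d)$ is unspecified and the growth bound is
$1+|t|$. There, as here, the constants depend on the profile of $u_0$.

(2) The solution is that of the standard radial local theory, recalled in Lemma
\ref{lem:local}. The solution in \cite{BDSW} lies in the same uniqueness class.

(3) Apart from textbook facts, the only result we quote is the radial Strichartz
estimate of Shao \cite{Sh} and Guo and Wang \cite{GW}. It is the estimate on
which the local theory rests, and it is also quoted in \cite{BDSW}.

(4) The proof applies as well to all radial data in the critical Lebesgue space
$L^{dp/2}(\R^d)$; see Remark \ref{rem:data}.
\end{remark}

\textbf{Sketch of the proof:}

We write $u=v+w$, where $v$ is a decaying solution of the \emph{linear} equation
and $w$ has finite mass.

In Step 1 (Section \ref{sec:linear}), we show that $e^{it\Delta}u_0$ decays at
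the full dispersive rate. The Strichartz estimate puts it in a Lebesgue space at
one time. Since $u_0$ has compact support, Young's inequality carries this
information to all other positive times.

In Step 2 (Section \ref{sec:nonlinear}), we split the nonlinearity on an initial
interval $[0,\tau]$ as
$$
F(u)=\one_{\{|u|\le1\}}F(u)+\one_{\{|u|>1\}}F(u).
$$
The Lebesgue exponent of the first piece can be raised for free, so its Duhamel
integral is in $L^2$ and goes into $w$. The exponent of the second piece can be
lowered for free, so its Duhamel integral disperses and goes into $v$. The
dispersive bound is singular as $t\downarrow\tau$, but by Fubini's theorem the
singularity is harmless for almost every $\tau$.

In Step 3 (Section \ref{sec:proof}), we bound the mass of $w$ uniformly in time.
As the mass is subcritical, this controls the critical space-time norm of $u$.

\medskip

The mass computation in Step 3, with its use of $p<1$ and of the norm
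$L^1_tL_x^{2/(1-p)}$, is taken from \cite{BDSW}. Estimating a conserved quantity
for a remainder goes back to Bourgain \cite{Bo} and, for data of infinite mass,
to Vargas and Vega \cite{VV}. Absorbing a part of the early Duhamel term into a
free wave follows Dodson \cite{Do}, who splits that term in time. Cutting a
nonlinearity by amplitude is a classical device in the local theory; see Kato
\cite{Ka}.

The simplification lies in Steps 1 and 2. In \cite{BDSW} the data are split in
frequency, $v$ solves a truncated nonlinear equation, and most of the work goes
into showing that $v$ gains derivatives and decays. That requires oscillatory
integral and mismatch estimates, time-weighted frequency-localized norms,
fractional calculus and truncated inhomogeneous Strichartz estimates. None of
these is used here.

\section{Preliminary}

\subsection{Notation}

Throughout, $d$ and $p$ are as in Theorem \ref{thm:main}; in particular $p<1$.
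By $X\lesssim Y$ we mean $X\le CY$, and $a'$ is the exponent conjugate to $a$.
For a time interval $I$ we abbreviate $L^a(I\times\R^d)$ to $L^a_{tx}(I)$. The
Fourier transform is $\mathcal Ff(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$, and the
Duhamel operator is
$$
\D_{t_0}h(t)=-i\int_{t_0}^te^{i(t-s)\Delta}h(s)\,ds .
$$

We use four exponents $q,m,r,k$, defined by
$$
q=\frac{(d+2)p}2,\qquad m=\frac{2(d+2)}d,\qquad
r'=\frac q{p+1},\qquad k'=\frac2{p+1}.
$$
Thus $k=\frac2{1-p}$ and $\frac1q+\frac1r=\frac2m$. The condition $p\ge p_0(d)$
says that $q\ge\frac{4d+2}{2d-1}$. Together with $dp<4$, this gives
\begin{equation}\label{order}
2<q<p+2<m<r<k<\infty .
\end{equation}
Put $\sigma(a)=\frac d2-\frac{d+2}a$, so that $\sigma(q)=s_c$, $\sigma(m)=0$ and
$\sigma(r)=-s_c$. The dispersive rates attached to $r$ and $k$ are
\begin{equation}\label{rates}
d\Big(\frac12-\frac1r\Big)=\beta+\frac1r,\qquad
d\Big(\frac12-\frac1k\Big)=\frac{dp}2=\frac{dq}{d+2}>1,
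\end{equation}
where $\beta:=\frac1r-s_c$. Since $r>2$ and $-\frac12<s_c<0$, we have
$0<\beta<1$.

\subsection{The linear Schr\"odinger flow}

We start from the kernel formula and the dispersive estimate; see \cite{Ca}.

\begin{lem}\label{lem:kernel}
Let $t>0$. If $f$ is a compactly supported distribution, then
\begin{equation}\label{kernel}
e^{it\Delta}f(x)=(4\pi it)^{-\frac d2}e^{\frac{i|x|^2}{4t}}\,
\mathcal F\big(e^{\frac{i|\cdot|^2}{4t}}f\big)\Big(\frac x{2t}\Big).
\end{equation}
If $2\le a\le\infty$ and $f\in L^{a'}(\R^d)$, then
\begin{equation}\label{dispersive}
\|e^{it\Delta}f\|_{L^a}\lesssim t^{-d(\frac12-\frac1a)}\|f\|_{L^{a'}} .
\end{equation}
\end{lem}

The next estimate is \cite[Corollary 1.3]{GW}; apart from the endpoint it is due
to Shao \cite{Sh}. It is stated there for a single dyadic frequency, and the
pieces are summed by the Littlewood--Paley inequality, as $2\le a<\infty$.

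\begin{lem}[Radial Strichartz estimate]\label{lem:Str}
If $\frac{4d+2}{2d-1}\le a<\infty$ and $f$ is radial, then
$$
\|e^{it\Delta}f\|_{L^a_{tx}(\R)}\lesssim\|f\|_{\dot H^{\sigma(a)}} .
$$
\end{lem}

We need it only for $a=q,m,r$. It has the following standard consequence.

\begin{cor}\label{cor:inh}
Let $(a,b)=(q,r)$ or $(a,b)=(m,m)$, let $I=[t_0,t_1]$, and let $f,g,h$ be radial
in $x$. Then, with constants independent of $I$,
\begin{align}
\|\D_{t_0}h\|_{C(I;\dot H^{\sigma(a)})}+\|\D_{t_0}h\|_{L^a_{tx}(I)}
&\lesssim\|h\|_{L^{b'}_{tx}(I)},\label{inh}\\
\big\|\D_{t_0}(|f|^pg)\big\|_{L^a_{tx}(I)}
&\lesssim\|f\|_{L^q_{tx}(I)}^p\|g\|_{L^a_{tx}(I)}.\label{potential}
\end{align}
\end{cor}

\begin{proof}
As $\sigma(a)=-\sigma(b)$, the dual of Lemma \ref{lem:Str} gives
$$
\Big\|\int_Je^{-is\Delta}h(s)\,ds\Big\|_{\dot H^{\sigma(a)}}
\lesssim\|h\|_{L^{b'}_{tx}(J)}
$$
for every interval $J$. This yields the continuity and the first bound in
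\eqref{inh}. The second bound follows from Lemma \ref{lem:Str} and the
Christ--Kiselev lemma \cite{CK}, which allows the integral to be restricted to
$s<t$ because $b'<a$. Finally $\frac1{b'}=\frac pq+\frac1a$ in both cases, so
H\"older's inequality gives \eqref{potential}.
\end{proof}

We also record the mass identity for the forced equation.

\begin{lem}\label{lem:mass}
Let $I=[t_0,t_1]$, let $f\in L^2(\R^d)$ and $h\in L^{m'}_{tx}(I)$ be radial, and
let $w=e^{i(t-t_0)\Delta}f+\D_{t_0}h$. Then
$$
\|w(t_1)\|_{L^2}^2=\|f\|_{L^2}^2+2\im\int_I\int_{\R^d}h\,\overline w\,dx\,dt .
$$
\end{lem}

\begin{proof}
For $f,h\in C_c^\infty$, differentiate $\|w(t)\|_{L^2}^2$. By Lemma
\ref{lem:Str} and \eqref{inh} with $a=m$, both sides are continuous in
$(f,h)\in L^2\times L^{m'}_{tx}(I)$, and the general case follows by density.
\end{proof}

\section{Linear flow estimates for compactly supported data}\label{sec:linear}

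The support assumption is used only in the following proposition.

\begin{prop}\label{prop:linear}
Let $u_0$ be as in Theorem \ref{thm:main}, let $\tau>0$ and let
$q\le a\le\infty$. Then
\begin{equation}\label{decay}
\|e^{it\Delta}u_0\|_{L^a}\lesssim_\tau
t^{-d(\frac12-\frac1a)}\|u_0\|_{\dot H^{s_c}}\qquad\text{for all }t\ge\tau .
\end{equation}
\end{prop}

\begin{proof}
Let $h_t=\mathcal F\big(e^{i|\cdot|^2/4t}u_0\big)$. By \eqref{kernel},
$$
\|e^{it\Delta}u_0\|_{L^a}=c_{d,a}\,t^{-d(\frac12-\frac1a)}\|h_t\|_{L^a},
$$
so we must bound $\|h_t\|_{L^a}$. This identity with $a=q$ and Lemma
\ref{lem:Str} provide a time $t_1\in[1,2]$ with
$\|h_{t_1}\|_{L^q}\lesssim\|u_0\|_{\dot H^{s_c}}$. Take
$\chi\in C_c^\infty(\R^d)$ equal to $1$ on $\{|y|\le2\}$. Since $u_0=\chi u_0$,
$$
h_t=(2\pi)^{-d}(\mathcal F\psi_t)*h_{t_1},\qquad\text{where}\quad
\psi_t(y)=\chi(y)\,e^{\frac i4(\frac1t-\frac1{t_1})|y|^2}.
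$$
The family $\{\psi_t\}_{t\ge\tau}$ is bounded in the Schwartz space, so
$\{\mathcal F\psi_t\}_{t\ge\tau}$ is bounded in $L^1\cap L^\infty$. Young's
inequality now gives $\|h_t\|_{L^a}\lesssim_\tau\|h_{t_1}\|_{L^q}$.
\end{proof}

\section{Decomposition of the nonlinear flow}\label{sec:nonlinear}

\subsection{Local theory}

A \emph{solution} of \eqref{NLS} on $[0,T)$ is a radial function
$u\in C([0,T);\dot H^{s_c})$ that belongs to $L^q_{tx}(I)$ for every compact
$I\subset[0,T)$ and satisfies $u=e^{it\Delta}u_0+\D_0F(u)$. The following lemma
is due to Guo and Wang \cite{GW}; we recall the argument.

\begin{lem}\label{lem:local}
Every radial $u_0\in\dot H^{s_c}(\R^d)$ gives rise to a unique maximal solution
$u$, defined on an interval $[0,T^*)$. On compact subintervals it depends
continuously on $u_0$. If $T^*<\infty$, then
$\|u\|_{L^q_{tx}([0,T^*))}=\infty$.
\end{lem}

\begin{proof}
Let $I=[t_0,t_1]$. Since $|F(f)-F(g)|\lesssim(|f|^p+|g|^p)|f-g|$, estimate
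\eqref{inh} and H\"older's inequality give, for radial $f$ and $g$,
$$
\big\|\D_{t_0}\big(F(f)-F(g)\big)\big\|_{C(I;\dot H^{s_c})\cap L^q_{tx}(I)}
\lesssim\big(\|f\|_{L^q_{tx}(I)}^p+\|g\|_{L^q_{tx}(I)}^p\big)
\|f-g\|_{L^q_{tx}(I)} .
$$
Let $\delta>0$ be small. By Lemma \ref{lem:Str} there is $T>0$ with
$\|e^{it\Delta}u_0\|_{L^q_{tx}([0,T])}\le\delta$. Then
$f\mapsto e^{it\Delta}u_0+\D_0F(f)$ is a contraction on the ball of radius
$2\delta$ in radial $L^q_{tx}([0,T])$, and its fixed point is a solution. The
same estimate, applied on successive intervals where the $L^q_{tx}$ norms are
small, gives uniqueness and continuous dependence. If $T^*<\infty$ and
$u\in L^q_{tx}([0,T^*))$, then $F(u)\in L^{r'}_{tx}([0,T^*])$. By \eqref{inh},
$u(t)$ converges in $\dot H^{s_c}$ as $t\uparrow T^*$, so $u$ can be continued,
which contradicts maximality.
\end{proof}

\subsection{Construction of $v$}

From now on $u_0$ is as in Theorem \ref{thm:main}, $u$ is its maximal solution,
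and $T_0\in(0,T^*)$ is fixed. Implicit constants may depend on $u_0$, $T_0$ and
the time $\tau$ chosen below, but on no other time or interval. The following
proposition is the main step.

\begin{prop}\label{prop:v}
There are $\tau\in(0,T_0)$ and a radial $\phi\in\dot H^{s_c}(\R^d)$ such that
$v(t)=e^{it\Delta}\phi$ satisfies
\begin{gather}
u(\tau)-v(\tau)\in L^2(\R^d),\label{v1}\\
v\in L^a_{tx}([\tau,\infty))\quad\text{for all }q\le a\le r,\label{v2}\\
\int_{T_0}^\infty\|v(t)\|_{L^k}\,dt<\infty .\label{v3}
\end{gather}
\end{prop}

\begin{proof}
Let $G=\one_{\{|u|>1\}}F(u)$ and $H=\one_{\{|u|\le1\}}F(u)$; both are radial.
Since $|F(u)|^{r'}=|u|^q$ and $k'<r'<m'$, each of $|G|^{k'}$, $|G|^{r'}$ and
$|H|^{m'}$ is at most $|u|^q$. Hence
\begin{equation}\label{GH}
G\in L^{k'}_{tx}([0,T_0])\cap L^{r'}_{tx}([0,T_0]),\qquad
H\in L^{m'}_{tx}([0,T_0]).
\end{equation}
In particular, $\|G(s)\|_{L^{k'}}$ and $\|G(s)\|_{L^{r'}}$ are integrable on
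$[0,T_0]$. As $\beta<1$, Fubini's theorem gives
$$
\int_0^{T_0}\!\!\int_0^\tau(\tau-s)^{-\beta}\|G(s)\|_{L^{r'}}\,ds\,d\tau
\le\frac{T_0^{1-\beta}}{1-\beta}\int_0^{T_0}\|G(s)\|_{L^{r'}}\,ds<\infty .
$$
We may therefore fix $\tau\in(0,T_0)$ such that
\begin{equation}\label{goodtime}
\int_0^\tau(\tau-s)^{-\beta}\|G(s)\|_{L^{r'}}\,ds<\infty .
\end{equation}
Define
\begin{equation}\label{phi}
\phi=u_0-i\int_0^\tau e^{-is\Delta}G(s)\,ds .
\end{equation}
By \eqref{GH} and the two cases of \eqref{inh}, we have $\phi\in\dot H^{s_c}$
and $u(\tau)-v(\tau)=\D_0H(\tau)\in L^2$. This proves \eqref{v1}.

For $a\in\{r,k\}$ and $t>\tau$, estimates \eqref{decay} and \eqref{dispersive}
give
\begin{equation}\label{vpoint}
\|v(t)\|_{L^a}\lesssim t^{-d(\frac12-\frac1a)}
+\int_0^\tau(t-s)^{-d(\frac12-\frac1a)}\|G(s)\|_{L^{a'}}\,ds .
\end{equation}
First take $a=r$, for which the rate is $\beta+\frac1r$ by \eqref{rates}. For
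$s<\tau$, the norm of $(t-s)^{-\beta-1/r}$ in $L^r_t([\tau,\infty))$ equals
$(r\beta)^{-1/r}(\tau-s)^{-\beta}$. By Minkowski's inequality and
\eqref{goodtime},
$$
\|v\|_{L^r_{tx}([\tau,\infty))}\lesssim
\tau^{-\beta}+\int_0^\tau(\tau-s)^{-\beta}\|G(s)\|_{L^{r'}}\,ds<\infty .
$$
Also $v\in L^q_{tx}(\R)$ by Lemma \ref{lem:Str}, so \eqref{v2} follows from
H\"older's inequality.

Next take $a=k$. Then \eqref{vpoint} yields
$\|v(t)\|_{L^k}\lesssim(t-\tau)^{-dp/2}$. This implies \eqref{v3}, because
$\frac{dp}2>1$ and $T_0>\tau$.
\end{proof}

\section{The proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Estimates on $w$}

Let $w=u-v$ on $[\tau,T^*)$. Since $v$ is a free wave,
\begin{equation}\label{weq}
w(t)=e^{i(t-t_0)\Delta}w(t_0)+\D_{t_0}F(u)(t),\qquad \tau\le t_0\le t<T^* .
\end{equation}
We first check that the mass of $w$ stays finite.

\begin{lem}\label{lem:w}
There is $\eta=\eta(d,p)>0$ with the following property. If
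$I=[t_0,t_1]\subset[\tau,T^*)$, $\|u\|_{L^q_{tx}(I)}\le\eta$ and
$w(t_0)\in L^2$, then $F(u)\in L^{m'}_{tx}(I)$, $w\in C(I;L^2)$, and
\begin{equation}\label{wm}
\|w\|_{L^m_{tx}(I)}\lesssim1+\|w(t_0)\|_{L^2}.
\end{equation}
\end{lem}

\begin{proof}
On $I$ we have $u=z+Ku$, where
$$
z=v+e^{i(t-t_0)\Delta}w(t_0)=e^{i(t-t_0)\Delta}u(t_0),\qquad
Kg=\mu\D_{t_0}(|u|^pg).
$$
By Lemma \ref{lem:Str} and \eqref{v2}, $z\in L^q_{tx}(I)$ and
$\|z\|_{L^m_{tx}(I)}\lesssim1+\|w(t_0)\|_{L^2}$. By \eqref{potential}, for small
$\eta$ the linear operator $K$ has norm at most $\frac12$ on the radial
functions of both $L^q_{tx}(I)$ and $L^m_{tx}(I)$. So the series
$\sum_{n\ge0}K^nz$ converges in both spaces, and its sum in the first is $u$.
Therefore $\|u\|_{L^m_{tx}(I)}\le2\|z\|_{L^m_{tx}(I)}$, which together with
\eqref{v2} gives \eqref{wm}. H\"older's inequality shows that
$F(u)\in L^{m'}_{tx}(I)$, and then $w\in C(I;L^2)$ by \eqref{weq} and
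\eqref{inh}.
\end{proof}

\begin{prop}\label{prop:w}
We have $\sup_{\tau\le t<T^*}\|w(t)\|_{L^2}<\infty$.
\end{prop}

\begin{proof}
Let $T_0<T<T^*$, and divide $[\tau,T]$ into finitely many intervals on which the
$L^q_{tx}$ norm of $u$ is at most $\eta$. Starting from \eqref{v1} and applying
Lemma \ref{lem:w} on each of them, we find that $F(u)\in L^{m'}_{tx}([\tau,T])$
and $w\in C([\tau,T];L^2)$. Thus $w$ is bounded in $L^2$ on $[\tau,T_0]$, and
$$
A:=\sup_{T_0\le t\le T}\|w(t)\|_{L^2}
$$
is finite. It remains to bound $A$ independently of $T$.

Since $u=v+w$ and $|u|^p|w|^2$ is real,
$$
\big|\im\big(F(u)\overline w\big)\big|\le|u|^p|v||w|
\lesssim|v|^{p+2}+|v||w|^{p+1},
$$
as one sees by separating the cases $|w|\le|v|$ and $|w|>|v|$. We use Lemma
\ref{lem:mass} and H\"older's inequality with $\frac1k+\frac{p+1}2=1$ to obtain
$$
A^2\lesssim\|w(T_0)\|_{L^2}^2+\|v\|_{L^{p+2}_{tx}([T_0,\infty))}^{p+2}
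+A^{p+1}\int_{T_0}^\infty\|v(t)\|_{L^k}\,dt .
$$
By \eqref{order}, \eqref{v2} and \eqref{v3}, this gives $A^2\lesssim1+A^{p+1}$.
As $p<1$, we conclude that $A\lesssim1$.
\end{proof}

\subsection{Global existence}

We claim that
\begin{equation}\label{Lq}
\|u\|_{L^q_{tx}([0,T])}^q\lesssim1+T\qquad\text{for all }0<T<T^* .
\end{equation}
We may assume $T>\tau$. Divide $[\tau,T]$ into consecutive intervals
$I_1,\dots,I_{J+1}$ such that $\|u\|_{L^q_{tx}(I_j)}\le\eta$, with equality for
$j\le J$. Proposition \ref{prop:w} and \eqref{wm} give
$$
\|w\|_{L^2_{tx}(I_j)}\lesssim|I_j|^{\frac12},\qquad
\|w\|_{L^m_{tx}(I_j)}\lesssim1 .
$$
Since $\frac1q=\frac{|s_c|}2+\frac{1-|s_c|}m$, H\"older's inequality yields, for
$j\le J$,
$$
\eta\le\|v\|_{L^q_{tx}(I_j)}+\|w\|_{L^q_{tx}(I_j)}
\le\|v\|_{L^q_{tx}(I_j)}+C|I_j|^{\frac{|s_c|}2}.
$$
So either $\|v\|_{L^q_{tx}(I_j)}\ge\frac\eta2$ or $|I_j|\gtrsim1$. The first
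alternative occurs at most $(2/\eta)^q\|v\|_{L^q_{tx}(\R)}^q$ times, and the
second $O(T)$ times. Hence $J\lesssim1+T$, which proves \eqref{Lq}.

By \eqref{Lq} and Lemma \ref{lem:local}, $T^*=\infty$ and
$u\in C([0,\infty);\dot H^{s_c})$. By \eqref{inh} and \eqref{Lq},
$$
\|u(t)\|_{\dot H^{s_c}}\lesssim\|u_0\|_{\dot H^{s_c}}
+\|u\|_{L^q_{tx}([0,t])}^{p+1}\lesssim(1+t)^{\frac{p+1}q}.
$$
This is \eqref{growth} for $t\ge0$, since
$\frac{2(p+1)}{(d+2)p}=\frac{p+1}q=\frac1{r'}<1$.

On $[0,\tau]$ the solution is bounded in $\dot H^{s_c}$. For $t\ge\tau$ we have
$u=v+w$, where $\|v(t)\|_{\dot H^{s_c}}=\|\phi\|_{\dot H^{s_c}}$ and $w$ is
bounded in $L^2$ by Proposition \ref{prop:w}. Thus
$u\in L^\infty([0,\infty);\dot H^{s_c}+L^2)$. Negative times follow from the
symmetry $u(t,x)\mapsto\overline{u(-t,x)}$, and Theorem \ref{thm:main} is
proved. \qed

\begin{remark}\label{rem:data}
The proof works for any radial $u_0\in\dot H^{s_c}$ of the form $f+g$, where
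$g\in L^2$, and $f\in\dot H^{s_c}$ is radial with
$\|e^{it\Delta}f\|_{L^a}\lesssim_\tau t^{-d(1/2-1/a)}$ for $a\in\{r,k\}$ and all
$t\ge\tau>0$. One only replaces $u_0$ by $f$ in \eqref{phi}, which adds
$e^{i\tau\Delta}g\in L^2$ to $u(\tau)-v(\tau)$. For instance, let $u_0$ be any
radial function in $L^{dp/2}(\R^d)\subset\dot H^{s_c}(\R^d)$, and take
$f=\one_{\{|u_0|>1\}}u_0$. Since $k'<r'<\frac{dp}2<2$, we have
$f\in L^{k'}\cap L^{r'}$ and $g\in L^2$, and \eqref{dispersive} gives the
required decay.
\end{remark}

\end{document}
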